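\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Traversable Wormholes without Exotic Matter in Galactic Halos within Regularized $4D$ Einstein-Gauss-Bonnet Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wormholes in $4D$ Einstein-Gauss-Bonnet (EGB) gravity are usually built from the Glavan-Lin equations, for which a throat at galactic densities always violates the null energy condition. These equations describe only one of the two scalar branches of the regularized, covariant theory. Using the other branch, we prove that smooth, geodesically complete, asymptotically flat wormholes without exotic matter exist for every nonzero coupling $\alpha$, inside any sufficiently dilute halo. The halos allowed include the truncated Universal Rotation Curve, Navarro-Frenk-White and Scalar Field Dark Matter profiles. For $\alpha<0$ the only sources are a Maxwell field and collisionless dark matter, the throat radius $r_0$ is arbitrary, and the null, weak, strong and dominant energy conditions hold everywhere. For $\alpha>0$ all four conditions hold for small throats. For large throats we obtain all except the strong condition, which must fail at any symmetric throat with $r_0^2>2\alpha>0$. All arguments are analytic.
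\end{abstract}

\maketitle

\textbf{Keywords:} traversable wormholes, regularized $4D$ EGB gravity, dark matter halos, energy conditions.

\section{Introduction}\label{sec1}

In General Relativity (GR), a traversable wormhole can be held open only by matter that violates the null energy condition (NEC) \cite{MT,FSW}. Gauss-Bonnet (GB) terms can take over this role. In five or more dimensions, wormholes with ordinary matter have been studied in Refs.~\cite{RS,MN,MKL}. In four dimensions, scalar-GB wormholes have been found numerically, with a matter shell at the throat \cite{KKK,Antoniou} and with an electric charge \cite{BR}. They have also been found in closed form by adapting the scalar couplings to a chosen metric \cite{Canate}.

Glavan and Lin \cite{GL} proposed to retain the GB term in four dimensions by rescaling its coupling. The proposal has a covariant realization as a scalar-tensor theory with a single coupling $\alpha$ \cite{LP,Kobayashi,FCCM1,HKMP}. For static spherical fields, the scalar equation of this theory has two branches. The first reproduces the Glavan-Lin equations. The second was identified by Fernandes et al.\ \cite{FCCM2}, who found numerically that its vacuum solution with $\alpha>0$ is a naked singularity.

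The work on $4D$ EGB wormholes that we know of uses the Glavan-Lin equations. The neutral solutions of Ref.~\cite{Jusufi} and the charged solutions of Ref.~\cite{PFC} violate the NEC. Non-exotic sources have been discussed for a postulated metric \cite{MSS} and for thin shells with $\alpha<0$ \cite{Zhang}. For a smooth throat, however, these equations allow the NEC only if $\alpha\le-r_0^2/2$ (Sec.~\ref{sec3}).

Hassan and Sahoo \cite{HS} brought dark matter (DM) halos into this setting. They considered the Universal Rotation Curve (URC), Navarro-Frenk-White (NFW) and Scalar Field Dark Matter (SFDM) profiles, and concluded that halo wormholes may exist, with the NEC violated near the throat. Their shape functions come from the Karmarkar condition and are chosen independently of the density, so the $tt$ field equation is not enforced. Das and Paul \cite{DP} later integrated that equation for a condensate profile. They report that the energy conditions hold at the throat in a narrow window of negative $\alpha$.

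Here we show that the exotic matter can be removed from the whole spacetime, for either sign of $\alpha$, while all the field equations are solved. The new ingredient is to place the throat on the second branch. For $\alpha<0$ the resulting geometry is threaded by a Maxwell flux, like the wormhole of Maldacena, Milekhin and Popov \cite{MMP}, with the GB scalar in place of their Casimir energy. For $\alpha>0$ we pass smoothly from the second branch to the first.

Section~\ref{sec2} derives the field equations, and Sec.~\ref{sec3} examines the two branches at a throat. Section~\ref{sec4} describes the halos. The wormholes are constructed in Sec.~\ref{sec5}, some of their features are given in Sec.~\ref{sec6}, and Sec.~\ref{sec7} concludes. We set $G=c=1$.

\section{Regularized $4D$ EGB gravity and the wormhole field equations}\label{sec2}

\subsection{The action}

The regularized theory is defined by \cite{FCCM1,FCCM2}
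\begin{equation}\label{action}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R+\alpha\big(4G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi-\phi\,\mathcal G+4\Box\phi\,(\nabla\phi)^2+2(\nabla\phi)^4\big)\Big]+S_m ,
\end{equation}
where $\mathcal G$ is the GB invariant and matter does not couple to $\phi$. When the scalar equation holds, the trace of the metric equations is \cite{FCCM2}
\begin{equation}\label{trace}
R+\frac\alpha2\,\mathcal G=-8\pi T^\mu{}_\mu .
\end{equation}
For $T^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_t,p_t)$, the dominant energy condition (DEC) is $\rho\ge|p_r|$ and $\rho\ge|p_t|$. It implies the weak condition (WEC) and the NEC. The strong condition (SEC) is the NEC together with $\rho+p_r+2p_t\ge0$.

\subsection{Wormhole field equations}

We use the proper radial distance $l\in\mathbb R$, which is regular at the throat:
\begin{equation}
ds^2=-N(l)^2dt^2+dl^2+r(l)^2d\Omega^2,\qquad \phi=\phi(l).
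\end{equation}
A prime denotes $d/dl$, and a dot denotes $d/d\tau=r\,d/dl$. Define
\begin{equation}
\begin{gathered}
s=r^2,\qquad u=r',\qquad w=\frac{rN'}{N},\qquad v=u+r\phi',\qquad d=v-u,\\
x=1-u^2,\qquad y=1-v^2,\qquad A=s+2\alpha x,\qquad f(z)=z-\frac{z^3}3,\\
(\cR,\cP,\cT)=8\pi r^4(\rho,p_r,p_t).
\end{gathered}
\end{equation}
The Morris-Thorne shape function is $b=rx$. The fields are recovered from $u,v,w$ through $\dot s=2su$, $\dot N=wN$ and $\dot\phi=d$.

For this metric,
\begin{equation}\label{curv}
r^2R=-2(\dot w+w^2+uw+2\dot u-x),\qquad r^2G^{ll}=2uw-x,\qquad Nr^2\mathcal G=-8(N'x)' .
\end{equation}
After integration by parts, the gravitational action becomes $\frac14\int\mathcal L\,dt\,dl$ with
\begin{equation}
\mathcal L=2N(1+u^2)+4N'ru+\alpha\Big[-\frac{8N'}{r}\big(f(v)-f(u)\big)+\frac N{r^2}\Big(2d^4+\frac{16}3ud^3-4xd^2\Big)\Big].
\end{equation}
Varying $\phi$ gives $Ny(w+d)/r=\text{const}$. Varying $N$ gives $16\pi r^2\rho=\delta\mathcal L/\delta N$. Varying $g_{ll}$ gives $16\pi Nr^2p_r=\sum_\psi\psi'\,\partial\mathcal L/\partial\psi'-\mathcal L$, where $\psi$ runs over $N,r,\phi$. With $x-y=2ud+d^2$, the last two equations become
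\begin{equation}
\cR=sx-\alpha(x^2-y^2)-2A\dot u+4\alpha y\dot v,\qquad
\cP=2Auw-sx+\alpha\big[x^2-y^2-4vy(w+d)\big].
\end{equation}

We take $r,N,\phi$ to be even in $l$. Then $w+d$ is odd, so the constant in the scalar equation vanishes. Including Eq.~\eqref{trace}, the complete system is
\begin{align}
0&=y\,(w+v-u),\label{E0}\\
\cP&=2Auw-sx+\alpha(x^2-y^2),\label{E1}\\
\cR+\cP&=-2A(\dot u-uw)+4\alpha y\dot v,\label{E2}\\
\cP+2\cT-\cR&=2A(\dot w+w^2-uw)+4(s-2\alpha uw)\dot u+2s(2uw-x).\label{E3}
\end{align}
Given Eq.~\eqref{E0}, differentiation shows that the right-hand sides identically satisfy the conservation law
\begin{equation}\label{cons}
\dot\cP=2u(\cP+\cT)-w(\cR+\cP).
\end{equation}
The system is invariant under $(\tau,u,v,w)\to-(\tau,u,v,w)$. It therefore suffices to construct odd functions $u,v,w$ near $\tau=0$ and continue them to $\tau>0$.

We call a solution a \emph{regular wormhole} of radius $r_0$ if it has the following properties:
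\begin{itemize}
\item $r>0$, $N>0$ and $\phi$ are smooth even functions of $l\in\mathbb R$;
\item $r(0)=r_0$, $r''(0)>0$, and $r'>0$ for $l>0$;
\item at both ends $r\to\infty$, $\phi=O(1/r)$, and $N^2$ and $u^2$ equal $1-2M/r+O(r^{-2})$ with $M>0$.
\end{itemize}

\section{The two scalar branches}\label{sec3}

Equation~\eqref{E0} is solved by
\begin{equation}
\text{branch I:}\quad v=\pm1,\qquad\qquad \text{branch II:}\quad w=u-v,\ \text{ that is, }\ \phi=-\ln N+\text{const}.
\end{equation}
On branch I the scalar drops out and the Glavan-Lin equations remain. In particular,
\begin{equation}\label{mass}
2m(r):=rx+\frac{\alpha x^2}{r}\qquad\text{satisfies}\qquad \frac{dm}{dr}=4\pi r^2\rho .
\end{equation}
A smooth solution can change branch across an interval on which both relations hold.

\medskip\noindent\textbf{Proposition.} \emph{Suppose that the NEC holds at a throat, where $u=0$, $\dot u>0$ and $r=r_0$.}
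\begin{enumerate}
\item[(i)] \emph{On branch I, $\alpha\le-r_0^2/2$ and $8\pi r_0^2\rho\ge3/2$.}
\item[(ii)] \emph{If $r,N,\phi$ are even about the throat, then $8\pi r_0^2\rho\ge1$. If also $\alpha>0$ and the SEC holds there, then $r_0^2\le2\alpha$.}
\end{enumerate}

\noindent\emph{Proof.} On branch I, Eqs.~\eqref{E1} and \eqref{E2} give $\cP=\alpha-r_0^2$ and $\cR+\cP=-2(r_0^2+2\alpha)\dot u$. This proves (i). In case (ii), $u=v=w=0$ at the throat, which therefore lies on branch II. There
\begin{equation}
\cP=-r_0^2,\qquad \cR+\cP=-2r_0^2\dot u-4\alpha\dot w,\qquad \cR+\cP+2\cT=2(r_0^2-2\alpha)\dot w .
\end{equation}
The NEC gives $\cR\ge r_0^2$ and $\alpha\dot w<0$, and the last relation then gives the bound on $r_0$. \hfill$\square$

\medskip
Thus a dilute halo on its own cannot support either kind of throat without exotic matter, whatever the value of $\alpha$.\footnote{The parameters quoted in Ref.~\cite{DP} give $8\pi r_0^2\rho\approx0.2$, so we cannot reconcile the window reported there with part (i).} A denser source is needed near the throat. We will show that this source can be ordinary matter.

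\section{Dark matter halos}\label{sec4}

We call a density $\rho_h(r)\ge0$ \emph{admissible} if it is smooth on $r>0$, vanishes for large $r$, and satisfies
\begin{equation}\label{adm}
\mu(r):=8\pi r^2\rho_h(r)\le\tfrac13 .
\end{equation}
Its mass $m_h(r)=\int_0^r4\pi\tilde r^2\rho_h\,d\tilde r$ then obeys $2m_h\le r/3$.

With $z=r/r_s$, the three profiles of Ref.~\cite{HS} give
\begin{equation}
\frac{\mu}{8\pi\rho_sr_s^2}=\frac{z^2}{(1+z)(1+z^2)}\ \ \text{(URC)},\qquad \frac{z}{(1+z)^2}\ \ \text{(NFW)},\qquad \frac{z\sin\pi z}{\pi}\ \ \text{(SFDM, $z\le1$)}.
\end{equation}
These functions are bounded by $1/3$, $1/4$ and $1/\pi$, respectively. After a smooth truncation, which is needed for a finite mass, all three profiles are admissible whenever $8\pi\rho_sr_s^2\le1$. The values $\rho_s=0.004\,\mathrm{kpc}^{-2}$ and $r_s=2\,\mathrm{kpc}$ of Ref.~\cite{HS} give $8\pi\rho_sr_s^2\approx0.40$. Real galaxies lie far below this, since $\mu$ is of the order of the squared rotation speed.

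We model the halo as an Einstein cluster \cite{Einstein}, as has been done around black holes \cite{Cardoso}. This is collisionless matter on circular geodesics of all orientations. The orbital speed $V$ and the stresses are
\begin{equation}\label{cluster}
V^2=\frac wu,\qquad p_r=0,\qquad p_t=\tfrac12V^2\rho_h .
\end{equation}
The cluster exists wherever $0<w/u<1$, and it satisfies all four energy conditions. So does a source-free radial Maxwell field of charge $q$, for which $\cR=-\cP=\cT=q^2$.

\section{Wormhole solutions for both signs of the coupling}\label{sec5}

Let $L=\sqrt{r_0^2+|\alpha|}$.

\medskip\noindent\textbf{Theorem.} \emph{There are absolute constants $c_1,c_2>0$ such that, for every admissible $\rho_h$, the theory \eqref{action} has a regular wormhole of radius $r_0$ in each of the following cases.}
\begin{enumerate}
\item[(A)] \emph{$\alpha<0$, $r_0>0$ is arbitrary, and $\rho_h=0$ for $r\le30L$. The matter is exactly a Maxwell field with $|q|=r_0$ and an Einstein cluster of density $\rho_h$. The NEC, WEC, DEC and SEC hold everywhere. For $\rho_h=0$, this is the only static spherical electrovacuum solution of charge $q$ with even $r,N,\phi$, up to rescaling $t$ and shifting $\phi$.}
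\item[(B)] \emph{$\alpha>0$ and $r_0^2\le c_1\alpha$. The NEC, WEC, DEC and SEC hold everywhere. Outside a neck of arbitrarily small proper thickness, $\rho=\rho_h$ and $p_r=0$. For $r\ge\sqrt\alpha$ this matter is an Einstein cluster.}
\item[(C)] \emph{$\alpha>0$, $r_0^2\ge c_2\alpha$, and $\rho_h=0$ for $r\le30L$. The NEC, WEC and DEC hold everywhere. For $r\ge2r_0$ the matter is a Maxwell field and an Einstein cluster of density $\rho_h$.}
\end{enumerate}

The inner cutoff in (A) and (C) keeps the cluster in a region where timelike circular orbits exist. By the Proposition, the SEC cannot be added in case (C). The three cases are proved in turn below.

\subsection{Negative coupling}\label{secA}

Write $\beta=-\alpha>0$ and $q^2=r_0^2$, and work on branch II, so that $v=u-w$ and $A=s-2\beta x$. For the stated sources, $\cR+\cP=s\mu$ and $\cP+2\cT-\cR=-s\mu v/u$. With $B=A+2\beta y$, Eqs.~\eqref{E2} and \eqref{E3} become
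\begin{align}
B\,\dot u-2\beta y\,\dot w&=Auw-\tfrac12s\mu,\label{S1}\\
2(s+2\beta uw)\,\dot u+A\,\dot w&=Avw+s(x-2uw)-\frac{s\mu v}{2u}.\label{S2}
\end{align}
Using $y-x=2uw-w^2$, the determinant of this linear system is
\begin{equation}\label{det}
\Delta=B^2+2\beta y\,(s+2\beta w^2).
\end{equation}
We solve these equations together with $\dot s=2su$, starting from $s=q^2$ and $u=w=0$. Initially $\cP=-q^2$, and Eq.~\eqref{cons} gives $\dot\cP=0$. Hence all the field equations hold with the stated sources. The relation $\cP=-q^2$ can be written as
\begin{equation}\label{constraint}
2uw=x-\frac{q^2}s+\frac\beta s\big[2xw^2-(u^2-v^2)^2\big].
\end{equation}
At the throat,
\begin{equation}\label{init}
\dot u(0)=\frac{2\beta}{q^2+2\beta}>0,\qquad \dot w(0)=\frac{q^2}{q^2+2\beta}>0 ,
\end{equation}
so the flare-out condition holds. The main task is to show that $\Delta$ never vanishes.

\medskip\noindent\emph{Step 1: global existence without the halo.} Define
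\begin{equation}\label{H}
H=su-2\beta\big(f(u)-f(v)\big).\qquad\text{Then}\qquad \dot H=u(Aw+2su)-\tfrac12s\mu
\end{equation}
by Eq.~\eqref{S1}. Set $\mu=0$ and consider the region
\begin{equation}
\Omega=\{-1<v<u<1,\ H>0\}.
\end{equation}
By Eq.~\eqref{init}, $Aw+2su=q^2\tau+O(\tau^2)$, so the solution enters $\Omega$ immediately. Since $f$ increases on $[-1,1]$, in $\Omega$ we have
\begin{equation}\label{ubound}
0<\frac Hs<u<\frac Hs+\frac{8\beta}{3s}.
\end{equation}
We now exclude each way of leaving $\Omega$.

(a) \emph{$H$ increases.} Using $H>0$ and $f(u)-f(v)=w[1-(u^2+uv+v^2)/3]$,
\begin{equation}
Aw+2su>w\Big[s+2\beta\Big(1+\frac{u^2-2uv-2v^2}{3}\Big)\Big].
\end{equation}
The expression in parentheses is concave in $v$. It equals $(1+u)^2/3$ at $v=-1$ and $1-u^2$ at $v=u$. Hence it is positive in $\Omega$, and $\dot H>0$.

(b) \emph{$u=1$ is not reached.} There Eq.~\eqref{E1} would give $\cP=2sw+\beta y^2\ge0$, whereas $\cP=-q^2$.

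(c) \emph{$w=0$ is not reached.} There Eqs.~\eqref{S1} and \eqref{S2} give $(s+2\beta x)\dot w=sx+s\mu/2>0$.

(d) \emph{$v=-1$ is not reached.} There $H>0$ reads $su>2\beta f(u)+4\beta/3$. Since $f(u)\ge ux\ge0$, this gives $B=A>0$ and $6su>8\beta$. With $y=0$ and $w=1+u$, Eqs.~\eqref{S1} and \eqref{S2} then yield
\begin{equation}
A\dot v=w\big[6su-2\beta(1+u)(1-3u^2)\big]>4\beta w>0 .
\end{equation}

The determinant \eqref{det} is positive on the part of the closure of $\Omega$ where $H>0$. This is clear when $y>0$. At $v=-1$ we found $B>0$, and at $v=u=1$ we have $B=s$. On any finite $\tau$ interval $s$ is bounded and $H$ is increasing, so the solution stays in a compact set on which the system is regular. It therefore exists for all $\tau>0$ and remains in $\Omega$. Finally, $\dot s=2su>2H$ shows that $r\to\infty$.

\medskip\noindent\emph{Step 2: adding the halo.} Put $h=H/s$. In $\Omega$, for $r\ge10L$, Eqs.~\eqref{constraint} and \eqref{ubound} give
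\begin{equation}\label{bounds}
A\ge0.98\,s,\qquad h<u<h+0.03,\qquad x-0.01\le2uw\le1.08\,x .
\end{equation}
If $h\le2/3$, then $x>0.51$, and Eq.~\eqref{H} gives
\begin{equation}\label{hdot}
\dot h=\frac As\,uw+2u(u-h)-\frac\mu2>0.24-\frac\mu2 .
\end{equation}
For $10L\le r\le30L$ we have $\mu=0$. There $(h+0.03)^2$ grows with $\ln r$ at a rate above $0.48$ for as long as $h\le2/3$. Since $0.48\ln3>(2/3+0.03)^2$, the value $h=2/3$ is passed before $r=30L$.

By Eqs.~\eqref{adm} and \eqref{hdot}, $h$ cannot return to $2/3$, even inside the halo. Hence $u>2/3$ and $x<5/9$, and Eq.~\eqref{bounds} gives
\begin{equation}
\frac wu\le\frac{1.08\,x}{2u^2}<0.68 .
\end{equation}
In particular $v>0$. Arguments (b) and (c) remain valid for $\mu\ge0$, and $\Delta\ge(s-2\beta)^2>0$. The solution thus stays in $\Omega$ for all $\tau>0$, and $0<w/u<1$ throughout the halo, as the cluster requires.

\medskip\noindent\emph{Step 3: the asymptotic region.} Beyond the halo, Eqs.~\eqref{S1}--\eqref{det} show that $\dot u$ and $\dot w$ are bounded. Equations~\eqref{E2} and \eqref{constraint} then give
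\begin{equation}
\frac{d(rx)}{dr}=x-2\dot u=O(r^{-2}).
\end{equation}
Hence $rx$ tends to a limit $2M$. It follows that $w$ and $y$ are $O(1/r)$, and then so are $\dot u$ and $\dot w$. Substituting back gives $d(rx)/dr=q^2/r^2+O(r^{-4})$ and $d\ln(u/N)/d\tau=O(r^{-4})$. After rescaling $t$,
\begin{equation}
N^2,\ u^2=1-\frac{2M}r+\frac{q^2}{r^2}+O(r^{-4}),\qquad \phi=-\ln N=\frac Mr+O(r^{-2}).
\end{equation}
Since $x>0$ everywhere, $M>0$.

\medskip\noindent\emph{Step 4: uniqueness.} Any even electrovacuum solution has $u=v=w=0$ at $l=0$. It is therefore on branch II near $l=0$, and Eq.~\eqref{E1} forces $s(0)=q^2$. It solves the same initial value problem as above. It can never change branch, because $y>0$ along that solution. This proves (A).

\subsection{Positive coupling and small throats}\label{secB}

Set $\alpha=1$ and let $s_0=r_0^2$ be small. Define
\begin{equation}
X=2\big(f(v)-f(u)\big)-su,\qquad Y=Aw+4\big(f(v)-f(u)\big).
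\end{equation}
Up to polynomials in $s,u,v,w$, Eqs.~\eqref{E1}--\eqref{E3} say that
\begin{equation}\label{XY}
\cR\simeq2\dot X,\qquad \cT\simeq\dot Y-\dot X,\qquad \cP\simeq0 .
\end{equation}
If $u,v,w$ vary rapidly, all four energy conditions therefore follow from
\begin{equation}\label{cone}
0<dY<3\,dX .
\end{equation}
We first freeze $s=s_0$ and construct a curve in $(u,v,w)$ space that satisfies Eqs.~\eqref{E0} and \eqref{cone}. It consists of four arcs. The first two lie on branch II, where $w=-d$ and
\begin{equation}\label{XYII}
Y=d\Big(2y+\frac23d^2-s_0\Big),\qquad X-Y=2d^2\Big(v-\frac23d\Big)-s_0(v-2d).
\end{equation}

\medskip\noindent\emph{Arc 1.} For $0\le v\le1$ impose $Y=2s_0v$, that is,
\begin{equation}\label{cubic}
d\Big(1-v^2-\frac{s_0}2+\frac{d^2}3\Big)=s_0v .
\end{equation}
For $v>0$ this cubic has exactly one positive root $d(v)$, and the root is simple. Near $v=0$ it extends to a smooth odd function. Its derivative is
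\begin{equation}
d_v=\frac{s_0+2vd}{y-s_0/2+d^2}>0 .
\end{equation}
For $s_0<2/9$, evaluating Eq.~\eqref{cubic} at $d=v$ shows that $d<v$. So $u>0$ for $v>0$, and also $du/dv>0$ at the origin. From Eq.~\eqref{XYII},
\begin{equation}
(X-Y)_v=2d^2+4d(v-d)d_v+2s_0d_v-s_0>-s_0 .
\end{equation}
Since $Y_v=2s_0$, we get $X_v>s_0$, and Eq.~\eqref{cone} holds. The arc ends at $v=1$ and $d=\delta$, where $\delta^3=3s_0(1+\delta/2)$. Thus $\delta=O(s_0^{1/3})$ and $\delta^2>s_0$.

\medskip\noindent\emph{Arc 2.} Keep $v=1$ and $w=-d$, and let $d$ increase from $\delta$ to $2\delta$. This arc lies on both branches. Here $\partial Y/\partial d=2d^2-s_0>0$ and $\partial(X-Y)/\partial d=4d(1-d)+2s_0>0$, so Eq.~\eqref{cone} holds.

\medskip\noindent\emph{Arc 3.} Keep $v=1$ and let $u$ decrease, holding $Aw=-\kappa$ fixed at its value at the end of arc 2. Note that $\kappa=O(\delta^2)$. Now $dX=-A\,du$ and $dY=-4x\,du$, so $dY/dX=4x/A\in(0,2)$. Along this arc,
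\begin{equation}
\cP=x(x-s_0)-2\kappa u .
\end{equation}
This is negative at the start, where $x<4\delta$, $\kappa>4\delta x$ and $u>1/2$. It first vanishes at some $x=O(\delta)$, and we stop there.

\medskip\noindent\emph{Arc 4.} Keep $v=1$ and $\cP=0$ while $u$ decreases by a further amount $\delta$. This means $w=W(s_0,u)$, where
\begin{equation}\label{W}
W(s,u)=\frac{x(s-x)}{2u(s+2x)},\qquad \Big|\frac Wu\Big|\le\frac{x}{2(1-x)}\le\frac12\quad\text{for }0\le x\le\frac12 .
\end{equation}
Differentiating $\cP=0$ gives $dY=(1+w/u)\,dX$, with $dX=-A\,du>0$. So Eq.~\eqref{cone} holds here too.

\medskip\noindent\emph{The neck.} The first corner of the curve lies in the plane $w=u-v$, and the other two lie in the plane $v=1$. At each point, Eq.~\eqref{cone} defines an open convex cone of tangent vectors. Each corner can therefore be rounded within its plane, in an arbitrarily small neighborhood, with Eq.~\eqref{cone} preserved. The result is a smooth compact curve on which Eq.~\eqref{E0} holds exactly. Let $\sigma$ be a regular parameter on it, equal to $v$ near the origin.

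Now set $\tau=\epsilon\sigma$ and let $s$ solve $\dot s=2su$. Then $s-s_0=O(\epsilon)$ in the $C^1$ norm with respect to $\sigma$. On arc 4, add $\chi(\sigma)[W(s,u)-W(s_0,u)]$ to $w$, where the smooth function $\chi$ rises from $0$ to $1$ in the interior of the arc. This change is also $O(\epsilon)$ in $C^1$, and it makes $p_r$ vanish exactly near the end of the curve. By Eq.~\eqref{XY},
\begin{equation}
\cR=\frac{2X_\sigma}{\epsilon}+O(1),\qquad \cT=\frac{Y_\sigma-X_\sigma}{\epsilon}+O(1),\qquad \cP=O(1).
\end{equation}
For small $\epsilon$, the DEC and SEC hold strictly throughout the neck. Its proper thickness is $O(\epsilon)$.

\medskip\noindent\emph{The exterior.} At the end of the neck $x=O(\delta)$, so the mass \eqref{mass} is $O(\delta^2/r_0)=O(s_0^{1/6})$. Continue $\rho(r)\ge0$ smoothly so that it equals $\rho_h$ after an arbitrarily short interval, on which it adds arbitrarily little mass. Keep $v=1$, take $x$ to be the positive root of Eq.~\eqref{mass}, and put $w=W(s,u)$. For small $s_0$, independently of the halo,
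\begin{equation}
2m(r)\le\frac13+\frac r3<\frac r2+\frac1{4r}.
\end{equation}
By Eq.~\eqref{mass}, $x<1/2$ throughout the exterior, so no horizon or further throat occurs.

Equation~\eqref{cons} gives $p_t=w\rho/(2u)$. Equation~\eqref{W} then gives $|p_t|\le\rho/4$, so all four energy conditions hold. For $r\ge1$ we have $s>x$, so $0<w/u\le1/2$ and the matter is an Einstein cluster. Beyond the halo, $m=M>0$ is constant, $N\propto u$, and $\phi'=(1-u)/r=O(r^{-2})$. This proves (B).

\subsection{Positive coupling and large throats}\label{secC}

Again set $\alpha=1$, but now let $\epsilon=1/r_0^2$ be small. Fix a small $\theta>0$ and a smooth odd function $v(\tau)$ with
\begin{equation}
0\le\dot v\le\tfrac12,\qquad v=\tfrac12\tau\ \text{ for }0\le\tau\le2-\theta,\qquad v=1\ \text{ for }\tau\ge2+\theta .
\end{equation}

\noindent\emph{The neck.} On $0\le\tau\le\tau_1=2+2\theta$, take $w=u-v$ and impose $\cR+\cP=0$:
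\begin{equation}\label{Cneck}
\dot u=uw+\frac{2y\dot v}{A},\qquad \dot s=2su,\qquad u(0)=0,\qquad s(0)=r_0^2 .
\end{equation}
Here $\dot u(0)>0$ and $u/N$ is nondecreasing, so $u>0$ for $\tau>0$. In the variables $u/\epsilon$ and $\epsilon s$ the system depends smoothly on $\epsilon$. Hence
\begin{equation}
s=r_0^2+O(1),\qquad u=\epsilon U+O(\epsilon^2),\qquad \dot U+vU=2y\dot v,\qquad U(0)=0 .
\end{equation}
In the limit $\theta\to0$,
\begin{equation}
U(2)=\frac2e\int_0^1(1-v^2)e^{v^2}dv>\frac2e\int_0^1(1-v^4)\,dv=\frac{8}{5e}>0.58 .
\end{equation}
We can therefore fix $\theta$ so that $U>0.55$ on $[2-\theta,\tau_1]$.

Write $\Pi=\cR=-\cP$, which equals $r_0^2+O(1)$. The DEC is equivalent to $0\le\Pi-\cT\le2\Pi$. Substituting Eq.~\eqref{Cneck} into Eq.~\eqref{E3} gives
\begin{equation}\label{PiT}
\Pi-\cT=s(y-6uw)-2w^2(1-3u^2)+\Big[A-2y-\frac{4y(s-2uw)}{A}\Big]\dot v .
\end{equation}
The right-hand side is $r_0^2(y+\dot v)+O(1)$. For small $\epsilon$ it is therefore less than $2\Pi$ throughout the neck, and positive for $\tau\le2-\theta$. For $\tau\ge2-\theta$, the terms $sy$ and $[\cdots]\dot v$ are nonnegative, and the others sum to $v(6U-2v)+O(\epsilon)>0$. Thus the DEC holds in the whole neck.

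\medskip\noindent\emph{The exterior.} Near $\tau_1$ the solution also lies on branch I, and we continue it there with $v=1$ and $N\propto u$. Equation~\eqref{cons} becomes $r\,d\Pi/dr=2(\Pi-\cT)$, so the DEC reads $0\le r\,d\Pi/dr\le4\Pi$. Within these bounds, we let $\Pi$ level off smoothly to a constant $q^2$ over an arbitrarily short interval. The source is then a Maxwell field, and Eq.~\eqref{mass} gives $2m=2M_0-q^2/r$.

We must exclude a horizon. The condition $x<1$ is equivalent to
\begin{equation}
D(r):=r^2-2M_0r+q^2+1>0 .
\end{equation}
Up to an arbitrarily small error, $q^2$ and $M_0$ take their values at $\tau_1$. There Eqs.~\eqref{E1} and \eqref{mass} give
\begin{equation}
rM_0=sx-Auw,\qquad D=u^2(s+1+x),\qquad w=u-1 .
\end{equation}
The minimum of $D$ over all $r$ is obtained by subtracting $(r-M_0)^2$:
\begin{equation}
\min D=u^2\Big[s+1+x-\frac{(su+Aw)^2}{s}\Big]_{\tau_1}=u^2\big[4U-2+O(\epsilon)\big]_{\tau_1}>0 ,
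\end{equation}
since $U>0.55$. Also, $M_0$, $|q|$ and the outer radius of the neck all equal $r_0(1+O(\epsilon))$.

Finally, for $r\ge30L$ add $m_h$ to $m$ and keep $\cP=-q^2$. Then $x\le2M_0/r+1/3<1/2$, and $sx+x^2=2mr>50r_0^2$. Equation~\eqref{E1} therefore gives
\begin{equation}
0<\frac wu=\frac{sx-x^2-q^2}{2Au^2}<\frac12 .
\end{equation}
By Eq.~\eqref{cons}, the added matter is the Einstein cluster \eqref{cluster}. Beyond the halo, $N\propto u$, $x=2M/r+O(r^{-2})$ with $M>0$, and $\phi'=O(r^{-2})$. This proves (C) and completes the proof of the Theorem. \hfill$\square$

\medskip
Table~\ref{tab} compares the three families with the solutions of Ref.~\cite{HS}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lllccc}
Solution & Range & Matter at the throat & NEC, WEC & DEC & SEC\\ \hline
Ref.~\cite{HS} & $\alpha>0$ & anisotropic fluid & no & no & no\\
(A) & $\alpha<0$, any $r_0$ & Maxwell field & yes & yes & yes\\
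(B) & $\alpha>0$, $r_0^2\le c_1\alpha$ & anisotropic fluid & yes & yes & yes\\
(C) & $\alpha>0$, $r_0^2\ge c_2\alpha$ & anisotropic fluid & yes & yes & impossible
\end{tabular}
\end{ruledtabular}
\caption{Energy conditions. ``Yes'' means that the condition holds at every point of the spacetime.}
\label{tab}
\end{table}

\section{Some physical features of the solutions}\label{sec6}

\subsection{Completeness and traversability}

In every case $N$ lies between two positive constants, and the spatial slices are complete. Along a geodesic of Killing energy $E$, both $|dt/d\lambda|=|E|/N^2$ and the spatial speed are bounded, where $\lambda$ is an affine parameter. No geodesic can therefore escape in finite $\lambda$, and the spacetimes are geodesically complete. A radial particle with $E>\sup N$ per unit mass has no turning point, so it travels from one end to the other.

\subsection{Curvature at the throat}

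In case (A), Eq.~\eqref{init} gives the exact values
\begin{equation}
\frac{db}{dr}\Big|_{r_0}=\frac{r_0^2-2|\alpha|}{r_0^2+2|\alpha|},\qquad
\frac{N''}{N}\Big|_{r_0}=\frac1{r_0^2+2|\alpha|},\qquad
\frac{r''}{r}\Big|_{r_0}=\frac{2|\alpha|}{r_0^2(r_0^2+2|\alpha|)} .
\end{equation}
All curvature components in the static frame at the throat are thus at most $r_0^{-2}$, however small $|\alpha|$ may be. The Maxwell field saturates the bound $8\pi r_0^2\rho\ge1$ of the Proposition, so that bound is sharp.

\subsection{Rotation curves}

For $r\ge30L$, the field equations give in all three cases
\begin{equation}
\frac{db}{dr}=8\pi r^2\rho_h+O\Big(\frac{L^2}{r^2}\Big),\qquad V^2=\frac{b}{2(r-b)}+O\Big(\frac{L^2}{r^2}\Big).
\end{equation}
Up to the error terms, these are the GR relations for a halo around a central mass. The wormhole is therefore compatible with the usual rotation curve of the chosen profile.

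\section{Discussion and conclusions}\label{sec7}

We have proved that regularized $4D$ EGB gravity admits traversable wormholes in galactic halos with no exotic matter, for every nonzero coupling. This strengthens the conclusion of Ref.~\cite{HS} in two ways. All the field equations are satisfied, and the energy conditions hold everywhere instead of failing at the throat. The restriction $\alpha\le-r_0^2/2$, which the Glavan-Lin equations impose on any non-exotic smooth throat, is also removed.

The mechanism is the term $4\alpha y\dot v$ in Eq.~\eqref{E2}, which vanishes on the Glavan-Lin branch. On the second branch it supplies the defocusing of light rays that a throat needs. The total effective stress tensor still violates the NEC, as topological censorship requires \cite{FSW}, but the violation comes entirely from the gravitational sector.

The results have some limitations. In case (A) the sources are standard fields and particles. In cases (B) and (C) the stress tensor in the neck is that of an anisotropic fluid fixed by the geometry, and we have not derived it from a matter Lagrangian. For $\alpha>0$ we have not treated the intermediate range $c_1\alpha<r_0^2<c_2\alpha$, nor estimated the two constants. We make no claim about stability, and the no-go theorem for stable wormholes in Horndeski theory \cite{EM} gives reason for caution. The electrovacuum solution of Sec.~\ref{secA}, which depends only on $q^2/|\alpha|$ up to scale, is the natural starting point for a perturbation analysis.

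\end{document}
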